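\documentclass[11pt]{article}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\fo}{\mathcal{FO}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof that Existential Logic is Tractable\\ on Posets of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of deciding whether a finite partially ordered set (a poset) satisfies an existential first-order sentence. Bova, Ganian, and Szeider proved that this problem, parameterized by the sentence, is fixed-parameter tractable when the width of the poset is bounded.

We give a short and elementary proof. The algorithm guesses a truth value for each atom and a chain for each variable, and places every variable at the bottom of its chain. While some literal $x\leq y$ or $x\ngeq y$ is false, it moves $y$ one step up. By transitivity, no variable ever moves past a solution. A sentence $\phi$ is decided on an $n$-element poset of width $w$ in time $(2w)^{O(|\phi|)}\cdot n$, after $O(wn^2)$ time for a chain partition. Separately, we observe that a quantifier elimination from model theory yields a one-page proof of the known extension of the theorem to full first-order logic.
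\end{abstract}

\section{Introduction}

\noindent\textit{Motivation.}
The \emph{model checking problem} asks whether a finite structure satisfies a logical sentence. Bova, Ganian, and Szeider \cite{BGS} began its study on posets with \emph{existential} sentences, which can express that a given poset embeds into the input. They showed that the problem is $\textup{NP}$-hard on one fixed poset, and $\textup{W}[1]$-hard in general when the sentence is the parameter. Their main theorem says that a bound on the \emph{width}, the largest size of an antichain, removes the second obstacle:
\begin{quote}
On every class of posets of bounded width, model checking existential logic is fixed-parameter tractable, with single exponential dependence on the parameter \cite[Theorem~5]{BGS}. On such a class, whether a $k$-element poset embeds into an $n$-element poset can be decided in time $2^{O(k\log k)}\cdot n^{O(1)}$ \cite[Theorem~4]{BGS}.
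\end{quote}
Their proof reduces model checking to embedding, compiles the posets into products of chains, applies color coding, and finishes with the theorem of Jeavons, Cohen, and Gyssens \cite{JCG} on constraints preserved by a semilattice operation. The exponent of $n$ grows with the width.

The simplest proofs we know of are the two by Gajarsk\'y, Hlin\v{e}n\'y, Obdr\v{z}\'alek, and Ordyniak \cite{GHOO}. Both keep the reduction to embedding, which turns a sentence $\phi$ into $2^{O(|\phi|^2)}$ instances. Both then partition the poset into $w$ chains, where $w$ is the width, and guess the chain that receives each element. The first proof builds a constraint satisfaction instance, shows by a case distinction that it is closed under minima, and invokes \cite{JCG}. The second builds a multicolored clique instance, establishes two monotonicity properties, and runs a dynamic program over least and greatest cliques; it decides embedding in time $O(w^kk^3n^2)$.

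\medskip
\noindent\textit{Contribution.}
We prove the theorem with \emph{one loop and one invariant} (Lemma~\ref{lem:climb}). The point is to work with single literals, instead of complete order types, and to write a negated atom as $x\ngeq y$. A true literal of either kind, $x\leq y$ or $x\ngeq y$, remains true when $x$ is lowered. So if an assignment lies below a solution and falsifies a literal, the right-hand variable of that literal has not yet reached its value in the solution, and it is safe to raise it.

The proof needs no reduction to embedding, no auxiliary structure, no closure property of solutions, and no result on constraint satisfaction. The only fact we cite is the chain partition that the earlier proofs also use, and a greedy partition would already suffice for tractability (Remark~\ref{rem:greedy}). The bounds improve as well. Once the chains are known, model checking takes time $(2w)^{O(|\phi|)}\cdot n$ (Theorem~\ref{th:main}), and embedding takes time $O(w^kk^3n)$ (Theorem~\ref{th:emb}).

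The ingredients have precedents. Guessing a chain for each variable is taken from \cite{GHOO}, and the monotonicity we use also underlies the closure lemmas of \cite{BGS,GHOO}. Searching a product of chains by advancing a ``forbidden'' coordinate is the method of Chase and Garg \cite{CG} for detecting linear predicates (see also \cite{Garg}); it is closely related to constraint propagation on ordered domains \cite{JC}. The nearest algorithm we know is that of Albert, Lackner, Lackner, and Vatter \cite[Algorithm~1]{ALLV}, who, building on Guillemot and Vialette \cite{GV}, find patterns in $321$-avoiding permutations with the same invariant. What we add is that this method applies directly to the literals of a sentence, over any poset.

Finally, we turn to the question that closes \cite{BGS}, whether tractability extends to full first-order logic. Gajarsk\'y et al.\ \cite{GHLOORS} answered it positively, by an inductive construction of digraphs and a locality lemma. The answer also follows from the theory of twin-width \cite{BKTW}; see \cite{DMT} for a recent and much more general theorem on graph classes. These results need considerably longer arguments than the existential case. We note that the theorem of \cite{GHLOORS} has a one-page proof (Theorem~\ref{th:fo}). Here the idea is due to Simon \cite[Proposition~4.1]{Simon}, who eliminates quantifiers in linear orders with monotone relations and, following Schmerl \cite{Schmerl}, defines posets of finite width in such orders. We only write the elimination as an algorithm and bound its cost. The proof of the main theorem does not depend on this part.

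\section{Preliminaries}

We write $[k]$ for $\{1,\ldots,k\}$.

\medskip
\noindent\textit{Logic.}
Formulas are first-order formulas over one binary relation symbol $\leq$, and $|\phi|$ is the size of $\phi$. A sentence is \emph{existential} if it has the form $\exists x_1\ldots\exists x_k\,\psi$ with $\psi$ quantifier-free. As in \cite{BGS}, the class of existential sentences is denoted by $\fo(\exists,\wedge,\vee,\neg)$.

\medskip
\noindent\textit{Structures.}
A \emph{poset} $\pp=(P,\leq^\pp)$ is a finite nonempty set with a reflexive, antisymmetric, and transitive relation. A \emph{chain} is a set of pairwise comparable elements, and an \emph{antichain} is a set of pairwise incomparable elements. The \emph{width} of $\pp$ is the largest size of an antichain. Throughout, $n=|P|$ and $w$ is the width of $\pp$. An \emph{embedding} of $\qq$ into $\pp$ is an injection $e\colon Q\to P$ such that, for all $q,q'\in Q$, we have $q\leq^\qq q'$ exactly when $e(q)\leq^\pp e(q')$.

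\medskip
\noindent\textit{Problems.}
For a class $\mathcal P$ of posets and a class $\mathcal L$ of sentences, $\textsc{MC}(\mathcal P,\mathcal L)$ asks whether $\pp\models\phi$, given $\pp\in\mathcal P$ and $\phi\in\mathcal L$. It is \emph{fixed-parameter tractable} (FPT) if it can be solved in time $F(|\phi|)\cdot n^{O(1)}$ for a computable function $F$. We count steps on a random access machine and store $\leq^\pp$ as a matrix, so that a comparison takes constant time. The matrix can be built from a list of pairs in time $O(n^2)$.

\section{Basic Results}

On posets, $x=y$ is equivalent to $x\leq y\wedge y\leq x$. Hence, at the cost of a constant factor in the size of a formula, we assume that every atom has the form $x\leq y$.

We write $x\ngeq y$ for $\neg(y\leq x)$. Every \emph{literal}, that is, every atom or negated atom, then has the form $x\lhd y$, where $\lhd$ is $\leq$ or $\ngeq$. The variables $x$ and $y$ may coincide.

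\begin{observation}\label{obs:trans}
Let $\lhd$ be $\leq$ or $\ngeq$, and let $a,b,c\in P$. If $a\leq^\pp b$ and $b\lhd^\pp c$, then $a\lhd^\pp c$.
\end{observation}
\begin{proof}
For $\leq$ this is transitivity. For $\ngeq$, note that $c\leq^\pp a$ would give $c\leq^\pp b$.
\end{proof}

\section{Parameterized Complexity}

This section has two parts.
\begin{itemize}
\item Subsection~\ref{sect:ex} proves the main theorem (Theorem~\ref{th:main}) and the bound for embedding (Theorem~\ref{th:emb}).
\item Subsection~\ref{sect:fo} is a supplement on full first-order logic (Theorem~\ref{th:fo}).
\end{itemize}

\subsection{Existential Logic is FPT on Bounded Width Posets}\label{sect:ex}

We first solve a set of literals in which every variable is confined to a chain. We then try all truth values for the atoms and all chains for the variables.

\subsubsection{Known Facts}

We use the algorithmic form of Dilworth's theorem \cite{Dilworth}.

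\begin{theorem}[{\cite[Theorem~1]{FRS}}]\label{th:dilworth}
Given a poset $\pp$, its width $w$ and a partition of $P$ into $w$ chains can be computed in time $O(wn^2)$.
\end{theorem}

Within the same time bound, we sort each chain from bottom to top.

\subsubsection{Climbing}

Let $L$ be a set of $m\geq1$ literals over a set $X$ of $k$ variables. For each $x\in X$, let $D_x$ be a nonempty sorted chain of $\pp$; these chains need not be disjoint. A \emph{solution} is an assignment $g\colon X\to P$ that satisfies all literals in $L$ and has $g(x)\in D_x$ for all $x\in X$.

\begin{tabbing}
\textsc{Climb}$(L,(D_x)_{x\in X})$\\
1\quad \= \textbf{foreach} $x\in X$ \textbf{do} $f(x)\leftarrow$ the bottom of $D_x$\\
2 \> \textbf{while} some literal $x\lhd y$ in $L$ is false under $f$ \textbf{do}\\
3 \> \quad \= \textbf{if} $f(y)$ is the top of $D_y$ \textbf{then reject}\\
4 \> \> $f(y)\leftarrow$ the successor of $f(y)$ in $D_y$\\
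5 \> \textbf{accept}
\end{tabbing}

\begin{lemma}\label{lem:climb}
\textsc{Climb} runs in time $O(kmn)$, and it accepts if and only if a solution exists.
\end{lemma}
\begin{proof}
Each variable moves fewer than $n$ times, and the test in Line~2 takes time $O(m)$. This gives the time bound. If \textsc{Climb} accepts, then $f$ is a solution.

Conversely, let $g$ be a solution. We show that \textsc{Climb} never rejects and maintains the invariant
\[
f(z)\leq^\pp g(z)\quad\text{for all }z\in X,
\]
which holds after Line~1. Suppose that Line~2 selects $x\lhd y$. We have $f(x)\leq^\pp g(x)$ and $g(x)\lhd^\pp g(y)$, so $f(x)\lhd^\pp g(y)$ by Observation~\ref{obs:trans}. Since $f(x)\lhd^\pp f(y)$ is false, $f(y)\neq g(y)$. Thus $f(y)$ lies strictly below $g(y)$ in the chain $D_y$. Hence Line~3 does not reject, and Line~4 preserves the invariant.
\end{proof}

\begin{example}
Let $\pp$ be the four-element poset generated by $a_1<b_1<a_2$ and $b_1<b_2$. Take $D_x=\{a_1,a_2\}$, $D_y=\{b_1,b_2\}$, and $L=\{x\ngeq y,\ y\ngeq x\}$, which asks for an incomparable pair. The pair $(f(x),f(y))$ starts at $(a_1,b_1)$, where $y\ngeq x$ is false, so $x$ moves. At $(a_2,b_1)$ the literal $x\ngeq y$ is false, so $y$ moves. At $(a_2,b_2)$ the procedure accepts.
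\end{example}

\subsubsection{Algorithm}

\begin{theorem}\label{th:main}
Given a poset $\pp$ and an existential sentence $\phi$, one can decide whether $\pp\models\phi$ in time $O(wn^2)+(2w)^{O(|\phi|)}\cdot n$. In particular, for every class $\mathcal P$ of bounded width, $\textsc{MC}(\mathcal P,\fo(\exists,\wedge,\vee,\neg))$ is fixed-parameter tractable, in time $2^{O(|\phi|)}\cdot n^2$.
\end{theorem}
\begin{proof}
Let $\phi=\exists x_1\ldots\exists x_k\,\psi$, let $X=\{x_1,\ldots,x_k\}$, and let $m$ be the number of atoms of $\psi$. Compute a chain partition $(C_1,\ldots,C_w)$ by Theorem~\ref{th:dilworth}. For an assignment $\tau$ of truth values to the atoms, let $L_\tau$ consist of the atoms that $\tau$ makes true and the negations of the others. Run $\textsc{Climb}(L_\tau,(C_{h(x)})_{x\in X})$ for every $\tau$ that makes $\psi$ true and every $h\colon X\to[w]$. Accept if and only if some run accepts.

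An assignment $g\colon X\to P$ satisfies $\psi$ exactly when it satisfies $L_\tau$ for some $\tau$ that makes $\psi$ true. Moreover, for every $g$ there is an $h$ with $g(x)\in C_{h(x)}$ for all $x\in X$. So the algorithm is correct by Lemma~\ref{lem:climb}. There are at most $2^mw^k$ pairs $(\tau,h)$, where $k,m\leq|\phi|$, and each takes time $O(|\phi|^2n)$.
\end{proof}

For embedding, the truth values are prescribed and need not be guessed.

\begin{theorem}\label{th:emb}
Given a poset $\pp$ and a $k$-element structure $\qq=(Q,\leq^\qq)$, one can decide whether $\qq$ embeds into $\pp$ in time $O(wn^2+w^kk^3n)$.
\end{theorem}
\begin{proof}
Reject unless $\qq$ is a poset, which can be checked in time $O(k^3)$. Regard the elements of $Q$ as variables. For all $q,q'\in Q$, put $q\leq q'$ into $L$ if $q\leq^\qq q'$, and put its negation into $L$ otherwise. An assignment satisfying $L$ is injective, since $\leq^\pp$ is reflexive and $\leq^\qq$ is antisymmetric. So these assignments are exactly the embeddings. Compute a chain partition and run \textsc{Climb} on $L$ for each of the $w^k$ choices of chains. As $|L|=k^2$, each run takes time $O(k^3n)$.
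\end{proof}

This completes the proof of Theorems~4 and~5 of \cite{BGS}.

\begin{remark}\label{rem:greedy}
If one only wants tractability, the standard greedy argument can replace Theorem~\ref{th:dilworth}. Label each element by the size of a longest chain ending in it; the labels and a longest chain are found by dynamic programming. Elements with equal labels form an antichain, so a longest chain contains at least a $1/w$ fraction of the elements. Removing longest chains repeatedly therefore partitions $P$ into $r\leq w(1+\ln n)$ chains. Since $u^k\leq k!\exp(u)$ for $u\geq0$, there are $r^k\leq3\,w^k\,k!\,n$ choices of chains. For fixed $w$, this gives fixed-parameter tractability, and the bound $2^{O(k\log k)}\cdot n^{O(1)}$ of \cite{BGS} for embedding, without any cited result.
\end{remark}

\subsection{First-Order Logic is FPT on Bounded Width Posets}\label{sect:fo}

\textsc{Climb} gives each variable the least value not yet ruled out. Making this choice symbolically eliminates a quantifier. What follows is an algorithmic version of \cite[Proposition~4.1]{Simon}.

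Fix a chain partition $(C_1,\ldots,C_w)$ of $\pp$, and rename the elements so that $P=[n]$ and the numbers increase along every $C_i$. Let $\sqsubseteq$ be the numerical order on $N=[n]\cup\{\infty\}$; it agrees with $\leq^\pp$ on each $C_i$. Minima and maxima refer to $\sqsubseteq$, with $\min\emptyset=\infty$.

A \emph{threshold} is a nondecreasing function $t\colon N\to N$ with $t(\infty)=\infty$. Thresholds are closed under composition. For $U\subseteq P$, the function
\[
\nu_U(a)=\min\{b\in U\mid a\sqsubseteq b\}
\]
is a threshold. A \emph{bound} is an expression $t(x)\sqsubseteq y$, where $t$ is a threshold and $x,y$ are variables, possibly equal. Variables range over $P$, and two formulas are \emph{equivalent} if they hold under the same assignments of all variables.

\begin{lemma}\label{lem:qe}
Over $\pp$, the following hold.
\begin{enumerate}[label=\textit{(\roman*)}]
\item The atom $x\leq y$ is equivalent to a Boolean combination of bounds.
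\item The negation of a bound is equivalent to a bound.
\item If $\theta$ is a conjunction of bounds, then $\exists z\,\theta$ is equivalent to a conjunction of bounds.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{(i)} The bound $\nu_U(x)\sqsubseteq x$ says that $x\in U$. For $i,j\in[w]$, define the threshold
\[
t_{ij}(a)=\min\{b\in C_j\mid a\sqsubseteq a'\leq^\pp b\text{ for some }a'\in C_i\}.
\]
For $a\in C_i$, the set on the right is $\{b\in C_j\mid a\leq^\pp b\}$, which is upward closed in $C_j$. Hence $x\leq y$ is equivalent to $\bigvee_{i,j}\bigl(x\in C_i\wedge y\in C_j\wedge t_{ij}(x)\sqsubseteq y\bigr)$.

\textit{(ii)} The set $\{a\in P\mid t(a)\not\sqsubseteq b\}$ is upward closed in $(P,\sqsubseteq)$, shrinks as $b$ grows, and is empty for $b=\infty$. So its minimum $t^*(b)$ defines a threshold, and $t(x)\not\sqsubseteq y$ is equivalent to $t^*(y)\sqsubseteq x$.

\textit{(iii)} Move the bounds without $z$ outside the quantifier. The bounds with $z$ on both sides together say that $z\in U$, for some $U\subseteq P$. The remaining bounds have the forms $s_i(x_i)\sqsubseteq z$ and $t_j(z)\sqsubseteq y_j$, where the variables $x_i$ and $y_j$ differ from $z$. We may assume that both forms occur: add the valid bounds $o(v)\sqsubseteq z$ and $o(z)\sqsubseteq v$, where $v$ is any other variable and $o$ is the threshold equal to $1$ on $P$. We claim that a witness for $z$ exists if and only if
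\begin{equation}\label{eq:elim}
\bigwedge_{i,j}\ (t_j\circ\nu_U\circ s_i)(x_i)\sqsubseteq y_j .
\end{equation}
If $c$ is a witness, then $\nu_U(s_i(x_i))\sqsubseteq c$ for all $i$, and applying $t_j$ gives \eqref{eq:elim}. Conversely, assume \eqref{eq:elim} and put $c=\max_i\nu_U(s_i(x_i))$. Then $s_i(x_i)\sqsubseteq c$ for all $i$, and $t_j(c)\sqsubseteq y_j$ for all $j$. The latter excludes $c=\infty$, so $c\in U$, and $c$ is a witness.
\end{proof}

\begin{theorem}[first proved in \cite{GHLOORS}]\label{th:fo}
Given a poset $\pp$ and a first-order sentence $\phi$, one can decide whether $\pp\models\phi$ in time $F(|\phi|,w)\cdot n^2$, where $F$ is computable.
\end{theorem}
\begin{proof}
Compute a chain partition, write $\forall$ as $\neg\exists\neg$, and replace the atoms using Lemma~\ref{lem:qe}\textit{(i)}. While a quantifier remains, take a subformula $\exists z\,\theta$ with $\theta$ quantifier-free. Put $\theta$ into disjunctive normal form, remove its negations by \textit{(ii)}, distribute $\exists z$ over the disjunction, and apply \textit{(iii)} to each disjunct. The final formula is a Boolean combination of bounds equivalent to the sentence $\phi$. Evaluate it with all variables set to $1$.

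Count each threshold as one symbol. The initial formula has size $O(w^2|\phi|)$, there are at most $|\phi|$ rounds, and the size after a round is bounded by a computable function of the size before it. Thus the number of symbolic steps and of thresholds is bounded by a computable function of $|\phi|$ and $w$. Each threshold is stored as a table, which can be filled in from its definition in time $O(n^2)$. Each set $U$ is found in time $O(n)$ per bound.
\end{proof}

\section{Conclusion}

The tractability of existential logic on posets of bounded width follows from a chain partition and transitivity. The width serves only to limit the number of ways to assign chains to variables. Once chains and truth values are fixed, a search that never backtracks finds a solution if there is one, in any poset. We have not revisited the hardness results or the isomorphism algorithm of \cite{BGS}.

\begin{thebibliography}{99}

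\bibitem{ALLV}
M.~Albert, M.-L.~Lackner, M.~Lackner, and V.~Vatter.
The complexity of pattern matching for $321$-avoiding and skew-merged permutations.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.}, 18(2), \#11, 2016. arXiv:1510.06051.

\bibitem{BKTW}
\'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
\emph{J.~ACM}, 69(1), Article~3, 2022.

\bibitem{BGS}
S.~Bova, R.~Ganian, and S.~Szeider.
Model checking existential logic on partially ordered sets.
In \emph{CSL-LICS}, 2014. Theorem numbers refer to arXiv:1405.2891.

\bibitem{CG}
C.~M.~Chase and V.~K.~Garg.
Detection of global predicates: techniques and their limitations.
\emph{Distributed Computing}, 11(4):191--201, 1998.

\bibitem{Dilworth}
R.~P.~Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Ann.\ of Math.}, 51(1):161--166, 1950.

\bibitem{DMT}
J.~Dreier, N.~M\"ahlmann, and S.~Toru\'nczyk.
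First-order model checking on monadically dependent graph classes.
arXiv:2611.08143, 2026.

\bibitem{FRS}
S.~Felsner, V.~Raghavan, and J.~Spinrad.
Recognition algorithms for orders of small width and graphs of small Dilworth number.
\emph{Order}, 20(4):351--364, 2003.

\bibitem{GHLOORS}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, D.~Lokshtanov, J.~Obdr\v{z}\'alek, S.~Ordyniak, M.~S.~Ramanujan, and S.~Saurabh.
FO model checking on posets of bounded width.
In \emph{FOCS}, 2015. arXiv:1504.04115.

\bibitem{GHOO}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek, and S.~Ordyniak.
Faster existential FO model checking on posets.
\emph{Log.\ Methods Comput.\ Sci.}, 11(4:8):1--13, 2015. arXiv:1409.4433.

\bibitem{Garg}
V.~K.~Garg.
Applying predicate detection to the constrained optimization problems.
arXiv:1812.10431, 2018.

\bibitem{GV}
S.~Guillemot and S.~Vialette.
Pattern matching for $321$-avoiding permutations.
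In \emph{ISAAC}, 2009.

\bibitem{JCG}
P.~Jeavons, D.~Cohen, and M.~Gyssens.
Closure properties of constraints.
\emph{J.~ACM}, 44(4):527--548, 1997.

\bibitem{JC}
P.~Jeavons and M.~Cooper.
Tractable constraints on ordered domains.
\emph{Artificial Intelligence}, 79(2):327--339, 1995.

\bibitem{Schmerl}
J.~H.~Schmerl.
Partially ordered sets and the independence property.
\emph{J.~Symbolic Logic}, 54(2):396--401, 1989.

\bibitem{Simon}
P.~Simon.
On dp-minimal ordered structures.
\emph{J.~Symbolic Logic}, 76(2):448--460, 2011. arXiv:0909.4242.

\end{thebibliography}

\end{document}
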